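\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Winfi}{\cW_{1+\infty}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Grhat}{\widehat{\Gr}}
\newcommand{\Lhat}{\widehat{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
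\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Det}{\operatorname{det}}

\begin{document}

\title{A short proof of the $\cW$-symmetry of the ad\`elic Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi and Nevins that the
$\Winfi(\gl_n)$ chiral algebra, at any complex level, consists of twisted delta
functions on the ad\`elic Grassmannian of a smooth curve. The operator product
expansion, central term included, is read off from the composite of two
first-order modifications of the trivial $\D$-bundle.
\end{abstract}

\maketitle

\section{Introduction}
Several of the symmetry algebras of conformal field theory are spaces of
distributions on moduli spaces. The model is Beilinson and Drinfeld's realization
of the Kac-Moody vertex algebra by delta functions on the affine Grassmannian
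(see \cite{Ga}). There, operator products record what happens when two
modifications of a bundle collide.

Ben-Zvi and Nevins \cite{BN} found such a realization for $\Winfi$, the algebra
of additional symmetries of the KP hierarchy. They replace vector bundles on a
smooth complex curve $X$ by \emph{$\D$-bundles}, that is, locally projective
coherent right $\D_X$-modules. The modifications of the trivial $\D$-bundle
$\D^n$ form a factorization space $\Gr_{\D^n}$, a version of Wilson's ad\`elic
Grassmannian \cite{Wi}. The purpose of this paper is to give a simpler proof of
their main result:

\begin{thm}[\cite{BN}; see Theorem \ref{comparison thm}]\label{intro thm}
Let $n\geq 1$ and $c\in\C$. The delta functions of level $c$ along the unit
section of $\Gr_{\D^n}$ form a chiral algebra $\delta^c_{\D^n}$ on $X$ which is
canonically isomorphic to $\Winfi^c(\gl_n)$.
\end{thm}

Two arguments are given in \cite{BN}. The first appeals to a folk theorem on
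formal factorization spaces. The second follows \cite{Ga}: differential operators
are shown to act on delta functions by derivations, this action is compared with
the chiral product, and the fibers of both algebras are identified with vacuum
modules. It is written for $n=1$ and $c=0$, and the level is added by a
comparison with Tate's central extension. Both arguments rest on a
``factorization action'' on the whole Grassmannian, whose formal smoothness is
obtained from sheaves on cuspidal curves.

We replace these steps by an explicit chart and one calculation. Let $P$ and $P'$
be matrix differential operators with poles at $x$ and $y$ respectively, and let
$\epsilon^2=\eta^2=0$. The $\D$-bundle
\[
(1+\epsilon P)(1+\eta P')\,\D^n
\]
makes sense for all $x$ and $y$, equal or not. For $x\neq y$ it consists of the
modification $1+\epsilon P$ at $x$ and the modification
$1+\eta P'+\epsilon\eta[P,P']$ at $y$. The coefficient of $\epsilon\eta$ in its
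delta function is therefore $P\boxtimes P'+\one\boxtimes[P,P']$, and the
regularity of this expression on the diagonal is the operator product expansion
of $\Winfi$. The calculation is the same at level $c$, once each modification
carries a generator of its determinant line. Such a generator is exactly what an
element of the central extension supplies, so no cocycle has to be computed.

Section \ref{D-bundles} gives the chart, Section \ref{factorization} spells out
the definition of $\delta^c_{\D^n}$, and Section \ref{W} contains the comparison.
From the theory of chiral algebras we use only the chiral product of a
factorization algebra, the universal property of a chiral envelope, and the
elementary (spanning) half of the Poincar\'e-Birkhoff-Witt theorem.

For later work related to the folk theorem, see the Milnor-Moore theorem for
vertex bialgebras of Boyallian-Guzm\'an \cite{BG} and Han-Li-Xiao \cite{HLX}, and
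Guzm\'an's study of vertex ind-schemes \cite{Guz}. Results of this kind recognize
an algebra of distributions as an envelope, but leave one to determine its Lie
algebra and the effect of the twist. We do not use them.

\subsection{Acknowledgments}
The plan of mapping a Lie* algebra to delta functions and passing to its envelope
is that of \cite{Ga,BN}. Composing two modifications is an infinitesimal case of
Beilinson-Drinfeld convolution \cite{Hecke}. Its algebraic counterpart is the
construction of chiral envelopes in \cite[Section 3.7]{chiral}; see \cite{Gui}
for the relation to point splitting. Our frames are an algebraic form of the
admissible bases of Segal and Wilson \cite{SW}, and the use of the two residues
of a kernel goes back to Beilinson and Schechtman \cite{BS}.

\section{$\D$-bundles}\label{D-bundles}
This section describes the $\D$-bundles that are infinitesimally close to $\D^n$,
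together with their determinant lines. The isomorphism of Theorem \ref{intro thm}
will be defined without choices and compatibly with restriction to open subsets,
so we assume from now on that $X$ is affine.

Let $R$ be a commutative $\C$-algebra, and let the divisor $D\subset X_R$ be a
finite sum of points of $X(R)$. Write $\g_+\subset\g_D$ for the rings of
$n\times n$ matrices of $R$-linear differential operators on $X_R$ and on
$X_R\sm D$, and put $T_D=\g_D/\g_+$. Filtering by the order of the operator and
the order of the pole shows that $T_D$ is a direct sum of finitely generated
projective $R$-modules. We may therefore choose a decomposition
$\g_D=\fn\oplus\g_+$, with projection $\pr:\g_D\to\g_+$. We keep the same
notation after extending scalars.

\subsection{A chart on the Grassmannian}
The ring $\g_D$ acts from the left on the right $\D$-module $\D^n(*D)$ of column
vectors with poles along $D$.

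\begin{defn}[{\cite[Section 3.1]{BN}}]
For an $R$-algebra $S$, let $\Gr_D(S)$ be the set of finitely presented
$\D$-submodules $M\subset\D^n(*D)$ on $X_S$ whose quotient is $S$-flat and
supported on $D$. The \emph{unit} is $M=\D^n$. Its formal neighborhood $\Grhat_D$
consists of those $M$ that reduce to the unit modulo a nilpotent ideal of $S$.
\end{defn}

Taking for $D$ the universal divisor over $X^I$ gives the space $\Gr^I_{\D^n}$ of
\cite{BN}. Delta functions along the unit depend only on $\Grhat_D$.

\begin{lemma}\label{chart}
The map $P\mapsto(1+P)\D^n$ is a bijection
$\fn\ot_R\operatorname{Nil}(S)\to\Grhat_D(S)$. Thus $\Grhat_D$ is isomorphic to
the formal neighborhood of zero in $\fn$, and its tangent space at the unit is
$T_D$.
\end{lemma}

\begin{proof}
The map is well defined because $1+P$ is an automorphism of $\D^n(*D)$. Suppose
that $M$ reduces to $\D^n$ modulo a nilpotent ideal $J$, and lift the standard
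basis of $M/JM$ to $M$. The lifts are the columns of a matrix $g\in1+J\g_D$, and
$M=g\D^n$ by Nakayama's lemma. The endomorphism $b\mapsto\pr(gb)$ of $\g_+$ is
the identity modulo $J$, hence bijective. So there is exactly one $b\in\g_+$ with
$gb\in1+\fn$, and it is invertible since $b\equiv1$ modulo $J$.
\end{proof}

\subsection{Determinants}\label{determinants}
Let $O_D\subset K_D$ be the sections of $\Oo^n$ and $\Oo^n(*D)$ on the formal
neighborhood of $D$. A \emph{lattice} is a submodule $\Lambda\subset K_D$ over the
base ring, with projective quotient, that lies between $O_D(-kD)$ and $O_D(kD)$
for some $k$. Two lattices have a relative determinant line
\[
\Det(\Lambda:\Lambda')=\Hom\big(\Det(\Lambda'/N),\Det(\Lambda/N)\big),
\]
where $N$ is any lattice contained in both. By construction,
\[
\Det(\Lambda:\Lambda')\ot\Det(\Lambda':\Lambda'')=\Det(\Lambda:\Lambda''),
\]
and an invertible $g\in\g_D$ carries $\Det(\Lambda:\Lambda')$ to
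$\Det(g\Lambda:g\Lambda')$.

A \emph{frame} is an isomorphism $s:\Lambda'\to\Lambda$ that is the identity on
$O_D(-kD)$ for large $k$. It determines a generator $[s]$ of
$\Det(\Lambda:\Lambda')$, and
\begin{equation}\label{frames}
[s]\ot[s']=[ss'],\qquad g[s]=[gsg^{-1}].
\end{equation}

The de Rham functor $h(M)=M\ot_\D\Oo$ takes a point $M=g\D^n$ of $\Grhat_D$ to
the sheaf $g\Oo^n$, and we put
\[
\Det(M)=\Det(gO_D:O_D).
\]
This is the determinant of the sections of $h(M)/\Oo^n(-kD)$, divided by that of
$\Oo^n/\Oo^n(-kD)$. In particular it does not change when $D$ is enlarged. On a
complete curve it is the determinant of de Rham cohomology used in
\cite[Section 3.3]{BN}, normalized to be trivial along the unit.

\section{Factorization}\label{factorization}
We now put the definition of $\delta^c_{\D^n}$ in a form suited to calculation.
Section \ref{levels} describes the underlying modules, and Section
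\ref{chiral algebra} the chiral product. We fix $c\in\C$, and write chiral and
Lie* algebras as left $\D$-modules.

\subsection{Levels}\label{levels}
By Lemma \ref{chart}, $\Grhat_D$ is an increasing union of nilpotent thickenings
$Z$ of the unit, each finite and locally free over $R$. The line bundle $\Det$ is
trivialized along the unit, so its complex powers on $Z$ are defined by the
binomial series. The module of \emph{delta functions of level $c$} is
\[
B_D=\varinjlim_Z\ \Hom_R\big(\Gamma(Z,\Det^{-c}),R\big).
\]
This is the definition of \cite[Section 3.3]{BN}. Indeed, the part of
$\operatorname{unit}_!\omega$ supported scheme-theoretically on $Z$ is the
dualizing sheaf of $Z$, and we have twisted it by $\Det^c$ and pushed it forward.

Let $M\in\Grhat_D(S)$, and let $\sigma$ be a generator of $\Det(M)$ that is
congruent to $1$ modulo nilpotents. Evaluation on $\sigma^c$ is an element
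$\delta(M,\sigma)\in B_D\ot_RS$, and
\begin{equation}\label{homogeneity}
\delta(M,t\sigma)=t^c\,\delta(M,\sigma)\qquad
\text{for }t\in1+\operatorname{Nil}(S).
\end{equation}
We write $\one=\delta(\D^n,1)$.

If $D$ is the disjoint union of $D_1$ and $D_2$, gluing over the cover of $X_R$
by their complements gives $\Grhat_D=\Grhat_{D_1}\times\Grhat_{D_2}$. The lattice
of $M=(M_1,M_2)$ in $K_D=K_{D_1}\oplus K_{D_2}$ is the direct sum of those of
$M_1$ and $M_2$. Hence $\Det$ factorizes and $B_D=B_{D_1}\ot B_{D_2}$, with
\begin{equation}\label{product}
\delta\big(M,[s_1\oplus s_2]\big)=
\delta\big(M_1,[s_1]\big)\ot\delta\big(M_2,[s_2]\big).
\end{equation}

\subsection{The chiral algebra}\label{chiral algebra}
The module $B_D$ is flat and commutes with base change. It depends only on the
support of $D$, which gives it a connection as $D$ varies. Together with
\eqref{product} and the maps $B_D\to B_{D'}$ for $D\leq D'$, this says that the
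$B_D$ form a factorization algebra with unit $\one$.

Let $B$ and $B^{(2)}$ be the resulting $\D$-modules on $X$ and $X^2$, and let
$\Delta\subset X^2$ be the diagonal. Write
$\Delta_+B=(\Oo\boxtimes B)(*\Delta)/(\Oo\boxtimes B)$ for the module of
\emph{polar parts}. By \cite[Section 3.4]{chiral}, $B$ is a chiral algebra whose
product is the projection
\[
\mu:(B\boxtimes B)(*\Delta)=B^{(2)}(*\Delta)\longrightarrow
B^{(2)}(*\Delta)/B^{(2)}\cong\Delta_+B,
\]
the last isomorphism being given by the unit. In other words,
\begin{equation}\label{mu}
\mu\big(B^{(2)}\big)=0,\qquad
\mu(\one\boxtimes\beta)=\text{the polar part of }\beta
\end{equation}
for $\beta\in(\Oo\boxtimes B)(*\Delta)$. This chiral algebra is
$\delta^c_{\D^n}$.

Filter $B_D$ by order, so that $F_mB_D$ kills the sections vanishing to order
$m+1$ along the unit. Let $T$ be the $\D$-module on $X$ with fibers $T_x$.

\begin{lemma}\label{graded}
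The product $\mu$ respects the filtration, and $\gr B$ is the commutative chiral
algebra $\Sym T$.
\end{lemma}

\begin{proof}
By Lemma \ref{chart}, taking symbols gives $\gr B_D=\Sym T_D$. The filtration and
the symbol are intrinsic, so they are compatible with the connection and with
factorization. On symbols, the factorization isomorphism is the multiplication
map $\Sym T_x\ot\Sym T_y\to\Sym T_{x+y}$ given by the inclusions
$T_x,T_y\subset T_{x+y}$. This map is regular on all of $X^2$, and restricts on
$\Delta$ to the product of $\Sym T$.
\end{proof}

\section{The algebra $\Winfi(\gl_n)$}\label{W}
Section \ref{recalling} recalls the definition of $\Winfi^c(\gl_n)$ by kernels.
In Section \ref{comparison} we attach a delta function to each kernel and prove
the theorem.

\subsection{Recalling $\Winfi$}\label{recalling}
We follow \cite[Section 4.1]{BN}; see also \cite{BS} and
\cite[Section 2.7]{chiral}. A \emph{kernel} is an $n\times n$ matrix $u(z,w)$ of
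sections of $\Oo\boxtimes\omega$ on $X\times X$, with poles allowed along $w=z$.
Polar parts of kernels are identified with matrix differential operators by
\[
(P_uf)(z)=-\Res_{w=z}u(z,w)f(w).
\]
An operator $P$ acts on kernels by $P\cdot v=P_zv-vP_w$, where the second term
uses the right action of $\D$ on $\omega$.

Dividing by the regular kernels with $\tr u(w,w)=0$ gives an extension
$\widehat{\D}$ of $\D\ot\gl_n$ by $\omega$. The Lie* algebra
$\widehat{\gl}(\D^n)$ is the induced $\D$-module $\widehat{\D}\ot\D$, pushed out
along $\omega\ot\D\to\omega$. It is a central extension of
$\gl(\D^n)=(\D\ot\gl_n)\ot\D$, and its bracket is the one for which
$P\in h(\gl(\D^n))=\D\ot\gl_n$ acts by $v\mapsto P\cdot v$. Let $\Lhat$ be the
corresponding left $\D$-module.

The left $\D$-module attached to an induced module $E\ot\D$ has fiber $E(*x)/E$ at
$x\in X(R)$, with $e\ot1$ corresponding to $e(z)\,dx/(z-x)$. So $\Lhat_x$ consists
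of the \emph{kernels at $x$}, those with a further pole allowed along $w=x$,
modulo the span of
\begin{enumerate}
\item[(i)] the $u$ with no pole along $w=x$;
\item[(ii)] the $u$ with no pole along $w=z$ and with
$\tau(u):=\Res_{w=x}\tr u(w,w)=0$.
\end{enumerate}
It is enough for $u$ to be defined for $z$ and $w$ near $x$. The maps $\tau$ and
$u\mapsto P_u$ give an exact sequence
\[
0\longrightarrow R\longrightarrow\Lhat_x\longrightarrow T_x\longrightarrow0 .
\]
As before, the connection expresses that $\Lhat_x$ depends only on the support of
$x$.

Let $x,y$ be the two tautological points over $X^2$, and let $u$ and $v$ be
kernels at $x$ and $y$. Off the diagonal $P_u$ is regular near $y$, so
$P_u\cdot v$ is a kernel at $y$ and defines a section of
$(\Oo\boxtimes\Lhat)(*\Delta)$. In these terms the Lie* bracket reads
\begin{equation}\label{bracket}
[u,v]=\text{the polar part of }-P_u\cdot v .
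\end{equation}
This is Cauchy's formula. A polar part is determined by its residues at $x=y$
against one-forms $\theta(x)$. On the left, this residue is by definition
$P\cdot v$, where $P=-\Res_{x=z}\theta(x)P_u$ is the de Rham class of
$\theta P_u$. On the right it is the same, because only a finite jet at $z=y$ of
the coefficients of $P_u$ enters, and on such a jet the residues at $x=z$ and
$x=y$ agree.

The chiral algebra $\cW^c=\Winfi^c(\gl_n)$ is the chiral envelope of $\Lhat$ with
the central section $1\in\Lhat$ set equal to $c$ times the unit. We use two of its
properties \cite[Section 3.7]{chiral}:
\begin{enumerate}
\item[(a)] A Lie* homomorphism from $\Lhat$ to a chiral algebra that takes $1$ to
$c$ times the unit extends uniquely to a homomorphism from $\cW^c$.
\item[(b)] The filtration of $\cW^c$ generated by $\Lhat$ in degree one is
exhaustive, and $\gr\cW^c$ is a commutative chiral algebra onto which $\Sym T$
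maps surjectively.
\end{enumerate}

\subsection{Comparison with delta functions}\label{comparison}

\begin{thm}\label{comparison thm}
For every $c\in\C$ there is a canonical isomorphism of filtered chiral algebras
$\Phi^c:\Winfi^c(\gl_n)\to\delta^c_{\D^n}$. For $c=0$ it identifies the chiral
envelope of $\gl(\D^n)$ with the untwisted delta functions. Every $\Phi^c$ lifts
the same isomorphism of associated graded algebras, the identity of $\Sym T$.
\end{thm}

We first define $\Phi^c$ on generators. A kernel $u$ at $x$ has a second residue,
\[
(a_uf)(z)=\Res_{w=x}u(z,w)f(w),
\]
which is a map $a_u:O_x\to K_x$ killing $O_x(-kx)$ for large $k$. If $P$ is
regular near $x$, differentiating under the residue and integrating by parts give
\begin{equation}\label{equivariance}
P_{P\cdot u}=[P,P_u],\qquad a_{P\cdot u}=[P,a_u].
\end{equation}
The difference $a_u-P_u$ is the total residue in $w$ along the divisor $x+z$.
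This remains regular when $z$ meets $x$, so $a_u-P_u$ preserves $O_x$. For
$\epsilon^2=0$ it follows that
\[
1+\epsilon a_u=(1+\epsilon P_u)\big(1+\epsilon(a_u-P_u)\big)
\]
is a frame $O_x\to(1+\epsilon P_u)O_x$. Define $\phi(u)\in F_1B_x$ by
\begin{equation}\label{phi}
\delta\big((1+\epsilon P_u)\D^n,\,[1+\epsilon a_u]\big)=\one+\epsilon\,\phi(u).
\end{equation}

\begin{lemma}\label{generators}
Formula \eqref{phi} defines a map of $\D$-modules $\phi:\Lhat\to F_1B$. It takes
the central section $1$ to $c\one$, and the symbol of $\phi(u)$ is the class of
$P_u$ in $T$.
\end{lemma}

\begin{proof}
The construction applies equally to $\epsilon_1u_1+\epsilon_2u_2$ in place of
$\epsilon u$, where $(\epsilon_1,\epsilon_2)^2=0$. Specializing the $\epsilon_i$
to multiples of $\epsilon$ shows that $\phi$ is $R$-linear.

If $u$ has no pole along $w=x$, then $a_u=0$ and $P_u$ is regular, so
$\phi(u)=0$. If $u$ has no pole along $w=z$, then $P_u=0$, and $a_u$ is an
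endomorphism of $O_x$ of trace $\tau(u)$. (In a coordinate centered at $x$, both
numbers equal $\delta_{ij}\tr A$ for $u=Az^iw^{-j-1}dw$ with $i,j\geq0$.) Then
$[1+\epsilon a_u]=1+\epsilon\tau(u)$, and $\phi(u)=c\,\tau(u)\one$ by
\eqref{homogeneity}. Thus $\phi$ descends to $\Lhat_x$ and $\phi(1)=c\one$.

Formula \eqref{phi} commutes with base change and involves only the support of
$x$, so $\phi$ respects the connections. The symbol of $\phi(u)$ is the tangent
vector $(1+\epsilon P_u)\D^n$, which is the class of $P_u$.
\end{proof}

\begin{prop}\label{two points}
Let $x,y$ be the tautological points over $X^2$, and let $u,v$ be kernels at $x$
and $y$. Then the section
\[
\phi(u)\boxtimes\phi(v)+\one\boxtimes\phi(P_u\cdot v)
\]
of $(B\boxtimes B)(*\Delta)$ lies in $B^{(2)}$.
\end{prop}

\begin{proof}
Work over $\Oo(X^2)[\epsilon,\eta]/(\epsilon^2,\eta^2)$, with $O=O_{x+y}$. Put
\[
g=1+\epsilon P_u,\qquad s=1+\epsilon a_u,\qquad
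g'=1+\eta P_v,\qquad s'=1+\eta a_v .
\]
The frames $s$ at $x$ and $s'$ at $y$ give generators $\sigma$ of
$\Det(g\D^n)=\Det(gO:O)$ and $\sigma'$ of $\Det(g'\D^n)=\Det(g'O:O)$. Consider
\[
M=gg'\D^n,\qquad
\rho=g\sigma'\ot\sigma\ \in\ \Det(gg'O:gO)\ot\Det(gO:O)=\Det(M).
\]
This pair is defined over all of $X^2$, so the coefficients of $\delta(M,\rho)$
lie in $B^{(2)}$.

Now restrict to $x\neq y$. Then $g'$ preserves $\D^n$ near $x$, and $g$ preserves
$\D^n$ near $y$. So $M$ equals $g\D^n$ near $x$ and $gg'g^{-1}\D^n$ near $y$.
Likewise, on $O=O_x\oplus O_y$ we have $\sigma=[s\oplus1]$ and
$\sigma'=[1\oplus s']$, so $\rho=[s\oplus gs'g^{-1}]$ by \eqref{frames}. Put
$v'=v+\epsilon\,P_u\cdot v$. By \eqref{equivariance}, at $y$ we have
\[
gg'g^{-1}=1+\eta P_{v'},\qquad gs'g^{-1}=1+\eta a_{v'}.
\]
Hence \eqref{product} and \eqref{phi} give
\[
\delta(M,\rho)=\big(\one+\epsilon\,\phi(u)\big)\boxtimes
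\big(\one+\eta\,\phi(v)+\epsilon\eta\,\phi(P_u\cdot v)\big).
\]
The coefficient of $\epsilon\eta$ is the required section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison thm}]
Apply $\mu$ to the section in Proposition \ref{two points}. By \eqref{mu},
$\mu(\phi(u)\boxtimes\phi(v))$ is the polar part of $-\phi(P_u\cdot v)$. By
\eqref{bracket}, this says that $\phi$ is a Lie* homomorphism. Since
$\phi(1)=c\one$, property (a) extends it to a homomorphism $\Phi^c:\cW^c\to B$,
which is filtered because $\phi(\Lhat)\subset F_1B$. Property (b) and Lemma
\ref{graded} give homomorphisms of commutative algebras
\[
\Sym T\twoheadrightarrow\gr\cW^c\xrightarrow{\ \gr\Phi^c\ }\gr B=\Sym T .
\]
Their composite is the identity on $T$ by Lemma \ref{generators}, so it is the
identity. Both arrows are therefore isomorphisms. The filtrations are exhaustive
and start in degree zero, so $\Phi^c$ is an isomorphism.
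\end{proof}

\begin{remark}[Normalization of the level]
Although the proof does not need it, one can check that our signs give the usual
level. In a coordinate, put $\kappa=dw/(z-w)$, so that $P\mapsto P_z\kappa$ splits
$\widehat{\D}$. For $P=f\partial^m$ and $P'=g\partial^l$ we find
\[
P\cdot(P'_z\kappa)-[P,P']_z\kappa
=g(z)\,\partial_z^l(-\partial_w)^m\,\frac{f(z)-f(w)}{z-w}\,dw .
\]
Modulo exact forms, the trace of the right side on the diagonal is
\[
\frac{l!\,m!}{(l+m+1)!}\,\tr\big(f^{(l+1)}g^{(m)}\big)\,dw .
\]
Its residue is the Kac-Peterson cocycle that defines the $\Winfi$ vertex algebra;
for $n=1$ see \cite[(1.2)]{FKRW}.
\end{remark}

\end{document}
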